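\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}

\numberwithin{equation}{section}

\newcommand\NN{\mathbb{N}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\kk{\Bbbk}
\newcommand\bb{\mathbf{b}}
\newcommand\cA{\mathcal{A}}
\newcommand\cC{\mathcal{C}}
\newcommand\cE{\mathcal{E}}
\newcommand\cK{\mathcal{K}}
\newcommand\cU{\mathcal{U}}
\DeclareMathOperator\sign{sign}
\DeclareMathOperator\rank{rank}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Tor{Tor}

\begin{document}

\title[Minimal free resolutions via sign cones]%
{Minimal free resolutions of numerical\\semigroup algebras via sign cones}
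\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{numerical semigroup, lattice ideal, free resolution, Kunz cone}


\begin{abstract}
Braun, Gomes, Miller, O'Neill, and Sobieska proved, nonconstructively,
that the Ap\'ery ideals of the numerical semigroups interior to a face
of the Kunz cone share a minimal free resolution, up to the exponents
of one variable.  We construct such resolutions explicitly, and do the
same for the defining toric ideals, proving their conjecture.  We then
remove the hypothesis of fixed multiplicity.  For any positively graded
lattice ideal, the signs in a minimal presentation cut out a polyhedral
cone of lattices, and a single resolution, with all exponents varying
linearly, is minimal throughout that cone.  In characteristic~$0$ this
describes exactly when two lattice ideals have the same minimal
resolution up to exponents.  The linear dependencies among the
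relations cannot be ignored: there are $8$-generated numerical
semigroups with boundedly many relations and unbounded type.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The defining toric ideals $I_S$ of different numerical semigroups~$S$
often have minimal free resolutions whose matrices differ only in their
exponents.  The oldest example is due to Herzog~\cite{herzog}: one
$3 \times 2$ matrix, with six adjustable exponents, resolves every
nonsymmetric $3$-generated numerical semigroup.  This paper determines
when such coincidences occur, in any embedding dimension, and
constructs the common resolution.

There are several constructions of minimal resolutions for toric
ideals taken one at a time.  Peeva and Sturmfels treat generic lattice
ideals~\cite{generic}, and canonical resolutions in general are due to
Tchernev~\cite{tchernev} and to Li, Miller, and Ordog~\cite{lmo}.  Less
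is known about carrying a resolution from one ideal to another.  The
model is the lcm-lattice theorem for monomial ideals~\cite{gpw}, whose
toric analogue, by Tchernev and Varisco~\cite{betticat}, requires an
equivalence of categories that contain the degrees of all syzygies.
Criteria involving only the generators are known in two extreme cases.
Complete intersection lattice ideals are recognized by a sign
pattern~\cite{mixed}.  For a generic lattice, B\'ar\'any and
Scarf~\cite{baranyscarf} proved that the neighbors of the origin, which
index the minimal generators, are unchanged by any deformation that
preserves their signs.

For numerical semigroups of a fixed multiplicity~$m$, the comparison is
organized by the Kunz cone~$C_m$.  Semigroups interior to the same face
of~$C_m$ have equal Betti numbers~\cite{kunz} and parallel minimal
presentations~\cite{kunzfaces3}.  Braun, Gomes, Miller, O'Neill, and
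Sobieska~\cite{apery} resolved the Ap\'ery ideal~$J_S$, which presents
$\kk[S]$ using $m$ variables.  Their resolution is minimal in the
interior of~$C_m$.  On each other face they proved that a uniform
minimal resolution of~$J_S$ exists, in which only the exponents of the
variable~$y$ of degree~$m$ vary \cite[Theorem~4.4]{apery}; see
\cite{infinite} for the residue field.  They conjectured the same
for~$I_S$, and asked for explicit matrices, for a topological formula
for the Betti numbers, and for an extension to the faces containing no
numerical semigroups \cite[Conjecture~5.1 and
Problems~5.2--5.4]{apery}.

We answer these four questions, and then show that a face of~$C_m$ is
only a slice of a larger region of uniformity.  The results are the
following.

\begin{enumerate}[1.]
\item
On every face of~$C_m$, over every field, we give a uniform minimal
free resolution of~$I_S$, and one of~$J_S$.  The entries are specified
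minors of matrices read from the Kunz poset (Theorem~\ref{t:explicit}).
The Betti numbers are given by relative simplicial homology
(Corollary~\ref{c:topological}).  Faces without numerical semigroups
are included.

\item
Our main result, Theorem~\ref{t:main}, lets the exponents of all
variables move at once, so the multiplicity is no longer fixed.  A
minimal presentation of any positively graded lattice ideal defines a
\emph{sign cone}, and one resolution is minimal on the whole cone.  No
genericity or Cohen--Macaulay hypothesis is needed.  The interior of a
Kunz face lies in a slice of a sign cone along which only the exponents
of~$y$ move.

\item
This condition cannot be weakened.  In characteristic~$0$, two lattice
ideals have minimal resolutions that agree up to exponents if and only
if they lie in a common sign cone (Theorem~\ref{t:converse}).

\item
Finitely many resolutions suffice for each multiplicity, and
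Theorem~\ref{t:main} suggests that finitely many might suffice for each
number of relations.  Theorem~\ref{t:few} shows that this is false in
embedding dimension~$8$.
\end{enumerate}

As one application, Vu's periodicity theorem for the Betti numbers of
shifted semigroups~\cite{vu} holds for the resolutions themselves, as
soon as the multiplicity exceeds the square of the width
(Corollary~\ref{c:shift}).

Section~\ref{sec:background} defines sign cones and recalls the Kunz
cone.  Section~\ref{sec:explicit} constructs the resolutions on Kunz
faces, and Section~\ref{sec:signs} proves the main theorem and its
converse.  The $8$-generated examples are in Section~\ref{sec:few}, and
Section~\ref{sec:open} lists questions that remain.

\section{Sign cones and Kunz posets}\label{sec:background}

\subsection{Semigroups and lattice ideals}

Fix a field~$\kk$, let $R = \kk[x_1, \ldots, x_e]$, and let $\Lambda$
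be a free abelian group of finite rank.  A homomorphism
$$
  B = (\ell_1, \ldots, \ell_e) : \Lambda \to \ZZ^e
$$
is \emph{positive} if $Bv \ge 0$ only for $v = 0$.  In that case $B$ is
injective and $\sum a_i \ell_i = 0$ for some positive integers~$a_i$.
The \emph{lattice ideal} $I_B \subseteq R$ is generated by the
binomials
$$
  f_v = x^{(Bv)^+} - x^{(Bv)^-} \qquad \text{for } v \in \Lambda.
$$
It is graded by $\ZZ^e/B\Lambda$, and positively graded by
$\deg x_i = a_i$.  If a numerical semigroup~$S$ is minimally generated
by $a_1, \ldots, a_e$, then $I_S = I_B$ for the inclusion~$B$ of
$\{v \in \ZZ^e : a \cdot v = 0\}$.  All resolutions and Betti numbers
below are those of the quotient ring.

A finite set $N \subseteq \Lambda$ is a \emph{(minimal) Markov basis}
for~$B$ if the $f_v$ with $v \in N$ (minimally) generate~$I_B$.  Make
$\Lambda$ into a graph by joining $w$ to $w + v$ for each $v \in N$.
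Then $N$ is a Markov basis if and only if each of the finite sets
$$
  X_B(c) = \{w \in \Lambda : Bw \le c\} \qquad \text{for } c \in \ZZ^e
$$
induces a connected subgraph (see \cite[Chapter~5]{gbcp}).  The empty
set counts as connected.  A Markov basis generates the group~$\Lambda$.

\subsection{Sign cones}\label{b:signcones}

\begin{defn}\label{d:signcone}
Let $N$ be a minimal Markov basis for a positive~$B$.  The \emph{sign
cone} of $(B,N)$ is $\cC = \cC_1 \times \cdots \times \cC_e$, where
$$
  \cC_i = \{\ell \in \Hom(\Lambda, \RR) : \sign \ell(v) = \sign
  \ell_i(v) \text{ for all } v \in N\}
$$
and signs take values in $\{+, 0, -\}$.
\end{defn}

Thus an integer point $B' \in \cC$ is a way of changing the nonzero
exponents in a minimal presentation that keeps the linear dependencies
among the relations.

\begin{example}\label{e:herzog}
Let $N = \{v_1, v_2, v_3\}$ generate $\Lambda \cong \ZZ^2$, with
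$v_1 + v_2 + v_3 = 0$.  The conditions $\ell_i(v_j) < 0$ for $i \ne j$
define a sign cone isomorphic to $\RR_{>0}^6$.  By~\cite{herzog}, it
contains every nonsymmetric $3$-generated numerical semigroup.
\end{example}

Exponents that make sense on all of~$\cC$ come from the following
monoids.  Set
$$
  \Gamma_i = \Lambda / \langle v \in N : \ell_i(v) = 0 \rangle,
$$
let $\pi_i : \Lambda \to \Gamma_i$ be the quotient map, and let
$P_i \subseteq \Gamma_i$ be the monoid generated by the $\pi_i(v)$ with
$v \in \pm N$ and $\ell_i(v) > 0$.  Every $\ell \in \cC_i$ factors
through~$\Gamma_i$ and is positive on $P_i \setminus \{0\}$.  Write the
monomials of
$$
  T = \kk[P_1 \times \cdots \times P_e]
$$
as $x^q = x_1^{q_1} \cdots x_e^{q_e}$ with $q_i \in P_i$.  Each integer
point $B' = (\ell_1', \ldots, \ell_e')$ in the closure of~$\cC$ defines
a \emph{specialization}
\begin{equation}\label{eq:specialize}
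  T \to R, \qquad x^q \mapsto x_1^{\ell_1'(q_1)} \cdots
  x_e^{\ell_e'(q_e)}.
\end{equation}

\subsection{Kunz cone}\label{b:kunz}

The \emph{Kunz cone} $C_m$ consists of the nonnegative real vectors
$(z_g)_{g \in \ZZ_m}$ with $z_0 = 0$ and $z_g + z_h \ge z_{g+h}$ for
all $g$ and~$h$.  A numerical semigroup~$S$ of multiplicity~$m$ gives
the point whose coordinate $z_g$ is the least element of~$S$ in the
class~$g$.

Fix a nonzero face~$F$ with relative interior~$F^\circ$.  As
in~\cite{kunzfaces1}, the coordinates vanishing on~$F$ form a
subgroup~$H$, and points of~$F$ are constant on cosets of~$H$.  We
therefore index coordinates by $G = \ZZ_m/H$.  If $F$ contains a
numerical semigroup then $G = \ZZ_m$.  Put
$$
  b_{g,h} = \tfrac1m (z_g + z_h - z_{g+h}).
$$
The \emph{Kunz poset} of~$F$ is the order on~$G$ in which
$g \preceq g + h$ when $b_{g,h}$ vanishes at one, and hence every,
point of~$F^\circ$.  Its \emph{atoms} are the elements covering~$0$.

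Call an integer point $z \in F^\circ$ \emph{admissible} if every
$b_{g,h}$ is an integer.  Points coming from numerical semigroups are
admissible, and so is $m$ times any integer point of~$F^\circ$.  For
admissible~$z$, the set
$$
  S_z = \{(g, z_g + km) : g \in G, \ k \in \NN\} \subseteq G \times \ZZ
$$
is a monoid.  Its algebra is a free $\kk[y]$-module with basis
$\{t_g\}_{g \in G}$ and multiplication
$t_g t_h = y^{b_{g,h}} t_{g+h}$.  Fix a set
$\cA \subseteq G \setminus \{0\}$ containing the atoms.  In this
setting we take $R = \kk[y, x_p : p \in \cA]$ and define the lattice
ideal $I_z$ as the kernel of the surjection $R \to \kk[S_z]$ with
$x_p \mapsto t_p$.

If $z$ comes from~$S$, then $S_z \cong S$.  In that case $I_z = I_S$
when $\cA$ is the set of atoms, and $I_z = J_S$ when
$\cA = G \setminus \{0\}$.  The ideals $I_z$ thus extend the defining
toric ideals to every rational ray of~$C_m$, as
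\cite[Problem~5.4]{apery} requests.

\subsection{Modules and maps}\label{b:koszul}

Order the cyclic group $G$ by least nonnegative representatives.  Let
$K_d$ be the free $R$-module with basis
$$
  E_d = \{e_{g,A} : g \in G, \ A \subseteq \cA, \ |A| = d\},
$$
ordered lexicographically, where $e_{g,A}$ has degree
$(g, z_g) + \sum_{p \in A} (p, z_p)$.  Let $\sign(p,A) = (-1)^j$ when
$A$ has $j$ elements smaller than~$p$, and define
\begin{equation}\label{eq:koszul}
  \partial e_{g,A} = \sum_{p \in A} \sign(p,A) \big(x_p\, e_{g, A
  \setminus p} - y^{b_{g,p}}\, e_{g+p, A \setminus p}\big).
\end{equation}
The Ap\'ery resolution of~\cite{apery} uses the same formula, for
$\cA = G \setminus \{0\}$ and with relations imposed on the basis.  Our
complex $\cK$ is the Koszul complex of the regular sequence
$(x_p - t_p)_{p \in \cA}$ in the polynomial ring
$\kk[S_z][x_p : p \in \cA]$.  That ring is free over~$R$ on the~$t_g$,
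so $\cK$ is a free resolution of $\kk[S_z] = R/I_z$.

\section{Explicit resolutions on faces of the Kunz cone}\label{sec:explicit}

This section minimizes $\cK$ in closed form.  The tool is a
determinantal version of the cancellation used in algebraic Morse
theory~\cite{skoldberg}.  Its pivots play the role of the hedges of
Eagon, Miller, and Ordog~\cite{emo}.

Let $\cK$ be any finite complex of graded free modules over a
commutative $\NN$-graded algebra whose degree~$0$ part is~$\kk$.  Fix
finite ordered homogeneous bases~$E_d$, and let $\bar\partial_d$ be the
matrix of constant terms of~$\partial_d$.  Partition
$E_d = D_d \sqcup U_d \sqcup V_d$ as follows.
\begin{itemize}
\item
$D_d$ indexes the columns of $\bar\partial_d$ that are not in the span
of earlier columns.
\item
After the rows indexed by $D_d$ are deleted from $\bar\partial_{d+1}$,
the set $U_d$ indexes the remaining rows that are not in the span of
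earlier remaining rows.
\end{itemize}
Define a matrix $\delta_d$ with rows $V_{d-1}$ and columns $V_d$ by
\begin{equation}\label{eq:minors}
  \delta_d(\tau, \sigma) = \det \partial_d
  [\,U_{d-1} \cup \tau, \ D_d \cup \sigma\,],
\end{equation}
the minor on the indicated rows and columns, with $\tau$ and $\sigma$
placed last.

\begin{lemma}\label{l:minors}
If $\cK$ is a free resolution of a module, then the matrices $\delta_d$
form a minimal free resolution of that module.
\end{lemma}

\begin{proof}
The image of $\bar\partial_d$ lies in $\ker \bar\partial_{d-1}$, which
meets the span of $D_{d-1}$ trivially.  Deleting the rows $D_{d-1}$
therefore does not lower the rank of~$\bar\partial_d$.  So $U_{d-1}$ is
a row basis and $D_d$ is a column basis of~$\bar\partial_d$, and the
determinant of $\phi_d = \partial_d[U_{d-1}, D_d]$ has nonzero constant
term.  Being homogeneous, it lies in~$\kk^\times$.

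It follows that $D_d \cup \partial(D_{d+1}) \cup V_d$ is a basis
of~$K_d$.  The first two parts span an exact subcomplex.  The quotient
by this subcomplex is a free resolution with bases~$V_d$ and
differentials
$$
  \partial_d[V_{d-1}, V_d] - \partial_d[V_{d-1}, D_d] \, \phi_d^{-1} \,
  \partial_d[U_{d-1}, V_d].
$$
By the Schur complement formula this matrix is $\delta_d/\det\phi_d$,
and rescaling a differential by a nonzero constant does not affect
exactness.  Finally, the minors in~\eqref{eq:minors} have size
$1 + \rank\bar\partial_d$, so their constant terms vanish.
\end{proof}

The next theorem proves \cite[Conjecture~5.1]{apery} and solves
\cite[Problem~5.2]{apery}.

\begin{thm}\label{t:explicit}
Fix a nonzero face $F \subseteq C_m$ and a set $\cA$ as in
Section~\ref{b:kunz}.  For the complex~\eqref{eq:koszul}, the sets
$D_d$, $U_d$, and $V_d$ depend only on~$\cA$, the Kunz poset of~$F$,
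and the characteristic of~$\kk$.  The minors~\eqref{eq:minors} are thus
fixed integer polynomials in the symbols $x_p$ and~$y^{b_{g,p}}$.  For
every admissible $z \in F^\circ$, they form a graded minimal free
resolution of~$R/I_z$.  In particular, they give uniform minimal
resolutions for $I_S$ and for~$J_S$ as $S$ ranges over~$F^\circ$.
\end{thm}

\begin{proof}
For $z \in F^\circ$, the degrees $\deg y = m$ and $\deg x_p = z_p$ are
positive, and
\begin{equation}\label{eq:constant}
  \bar\partial e_{g,A} = - \sum_{p \in A, \ g \prec g + p}
  \sign(p,A) \, e_{g+p, A \setminus p}.
\end{equation}
This matrix involves only the poset.  Apply Lemma~\ref{l:minors}.
\end{proof}

Dependence on the characteristic is unavoidable, since the Betti
numbers of a numerical semigroup can depend on it~\cite{brunsherzog}.

\begin{example}\label{e:m4}
On the facet $2z_1 = z_2$ of~$C_4$, the atoms are $1$ and~$3$, and the
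cover relations are $0 \prec 1 \prec 2$ and $0 \prec 3$.  Then
$$
  D_1 = \{e_{0,1}, e_{0,3}, e_{1,1}\}, \qquad
  U_1 = \{e_{1,3}, e_{2,3}\}, \qquad
  D_2 = \{e_{0,13}, e_{1,13}\},
$$
and \eqref{eq:minors} gives
$$
  \delta_1^{\mathsf T} =
  \begin{bmatrix}
  x_1^3 - y^{b_{2,1}} x_3 \\ x_1x_3 - y^{b_{3,1}} \\
  x_3^2 - y^{b_{3,3}} x_1^2
  \end{bmatrix},
  \qquad
  \delta_2 =
  \begin{bmatrix}
  -x_3 & y^{b_{3,3}} \\ x_1^2 & -x_3 \\ -y^{b_{2,1}} & x_1
  \end{bmatrix}.
$$
\end{example}

We turn to \cite[Problem~5.3]{apery}.  Fix $c \in G$, and put
$c_A = c - \sum_{p \in A} p$ for $A \subseteq \cA$.  Form a graph on
the subsets of~$\cA$ by joining $A$ to $A \setminus p$ whenever
$c_A \prec c_{A \setminus p}$, and call its components the
\emph{blocks} of~$c$.  For a block~$\cE$, let $\Delta_\cE$ be the
simplicial complex generated by the members of~$\cE$.  Relative
homology is a known means of computing toric Betti
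numbers~\cite{brunsherzog, campillogimenez}; the pairs used here depend
only on the Kunz poset.

\begin{cor}\label{c:topological}
For each block $\cE$ of~$c$, the set $\Delta_\cE \setminus \cE$ is a
subcomplex of~$\Delta_\cE$, and
$\omega(A) = z_{c_A} + \sum_{p \in A} z_p$ is constant on~$\cE$.  For
admissible $z \in F^\circ$,
$$
  \beta_{d,(c,s)}(R/I_z) = \sum_{\omega(\cE) = s} \dim_\kk
  \widetilde H_{d-1}(\Delta_\cE, \Delta_\cE \setminus \cE; \kk).
$$
Summing over all blocks of~$c$ gives the total Betti number in the
class~$c$.
\end{cor}

\begin{proof}
We have $\omega(A) - \omega(A \setminus p) = m\, b_{c_A,p} \ge 0$, with
equality exactly when $A$ is joined to $A \setminus p$.  So $\omega$ is
monotone and constant on blocks.  If $A'' \subseteq A' \subseteq A$
with $A'', A \in \cE$, then $\omega$ is constant on a saturated chain
from $A'$ to~$A$, so $A' \in \cE$.  Hence $\Delta_\cE \setminus \cE$ is
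a (possibly void) subcomplex.  The class~$c$ part of
$\cK \otimes_R \kk$ has basis $\{e_{c_A,A}\}$.  By~\eqref{eq:constant}
it is, up to sign and a shift by~$1$, the direct sum of the relative
augmented chain complexes of these pairs.
\end{proof}

\begin{remark}\label{r:slice}
The set $D_1$ selects one relation $g \prec g + p$ ending at each
nonzero element of~$G$, so it is a spanning tree rooted at~$0$.  Let
$u(g) \in \NN^\cA$ count the labels on the path from $0$ to~$g$.  Since
$e_{g,\varnothing} \equiv x^{u(g)} e_{0,\varnothing}$ modulo
$\partial(D_1)$, the entries of $\delta_1$ are the binomials
$\pm(x_p x^{u(g)} - y^{b_{g,p}} x^{u(g+p)})$ for $e_{g,p} \in V_1$;
compare~\cite{kunzfaces3}.  Now $I_z$ is the lattice ideal of the map
on $\Lambda = \ker(\ZZ^\cA \to G)$ whose components are the coordinate
functions and $v \mapsto -\frac1m \sum v_p z_p$.  The signs in the
binomials above do not depend on~$z$.  So all admissible points
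of~$F^\circ$ lie in one sign cone, and they differ only in the factor
belonging to~$y$.  That the faces of $C_m$ are cut out by conditions on
minimal relations is shown in~\cite{kunzfaces4}.
\end{remark}

\section{Specialization in every variable}\label{sec:signs}

Fix a positive~$B$, a minimal Markov basis~$N$, and the notation of
Section~\ref{b:signcones}.  We resolve a single algebra over~$T$ and
then specialize one variable at a time.  Exactness survives each step
because the algebra is free over~$\kk[P_i]$, with an analogue of the
Ap\'ery set as a basis.

The intermediate stages are indexed by \emph{mixed systems}
$\lambda = (\lambda_1, \ldots, \lambda_e)$.  For each~$i$, either
\begin{itemize}
\item
$\lambda_i = \pi_i$, and $(\Gamma_i^\lambda, P_i^\lambda) =
(\Gamma_i, P_i)$; or
\item
$\lambda_i$ is an integer point of~$\cC_i$, and
$(\Gamma_i^\lambda, P_i^\lambda) = (\ZZ, \NN)$.
\end{itemize}
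Partially order $\Gamma_i^\lambda$ by taking $P_i^\lambda$ as its set
of nonnegative elements.  Let $\Gamma^\lambda$ and $P^\lambda$ be the
products over~$i$, and define the \emph{fibers}
$$
  X_\lambda(c) = \{w \in \Lambda : \lambda(w) \le c\}
  \qquad \text{for } c \in \Gamma^\lambda.
$$
Set $T_\lambda = \kk[P^\lambda]$, and let $A_\lambda$ be the monoid
algebra of the image of $P^\lambda$ in
$\Gamma^\lambda/\lambda(\Lambda)$.  The class of~$c$ belongs to this
image exactly when $X_\lambda(c) \ne \varnothing$.  For
$\pi = (\pi_1, \ldots, \pi_e)$ we have $T_\pi = T$.  For an integer
point $B' \in \cC$ we have $T_{B'} = R$ and $A_{B'} = R/I_{B'}$.

The first lemma rests on the descent property of test sets in integer
programming, which also underlies~\cite{baranyscarf}.  Here ties are
allowed.

\begin{lemma}\label{l:descent}
Let $\lambda$ be a mixed system.
\begin{enumerate}[(a)]
\item
Every fiber $X_\lambda(c)$ is finite and connected.
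\item
For all $i$ and $c$, the set
$Y = \{w \in \Lambda : \lambda_j(w) \le c_j \text{ for } j \ne i\}$ is
either empty or contains a point $w_0$ with $\pi_i(w_0) \le \pi_i(w)$
for all $w \in Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\lambda_i = \ell_i$ and that $\lambda$ satisfies~(a).  We
show that (b) holds for this~$i$, and that (a) holds for every mixed
system $\lambda'$ differing from $\lambda$ only in position~$i$.  This
suffices.  Indeed, $B$ satisfies~(a), so changing its entries one at a
time gives (a) in general.  Then (b) follows because $Y$ does not
involve~$\lambda_i$.

Assume $Y \ne \varnothing$.  The sublevel sets of $\ell_i$ on~$Y$ are
fibers of~$\lambda$, so they are finite and connected.  Choose
$w_0 \in Y$ minimizing~$\ell_i$.  We claim that each $w \in Y$ is
joined to~$w_0$ by a path in~$Y$ along which $\ell_i$ never increases.
To see this, join $w$ to $w_0$ inside the sublevel set
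$\{\ell_i \le \ell_i(w)\}$.  If $\ell_i(w) = \ell_i(w_0)$, this path is
level.  Otherwise, follow it as far as its first vertex below the level
of~$w$, and continue from there by induction.

By the definitions of $\pi_i$ and~$\cC_i$, an edge that preserves
$\ell_i$ preserves $\pi_i$ and every $\ell \in \cC_i$, and an edge that
lowers $\ell_i$ lowers all of them.  This proves~(b).  It also shows
that the path from a point of $X_{\lambda'}(c)$ to~$w_0$ stays in
$X_{\lambda'}(c)$, which is therefore connected.

For finiteness it is enough to bound $\ell_i$ above on
$X_{\lambda'}(c)$.  If $\lambda_i' = \pi_i$, then $\ell_i(c_i)$ is a
bound.  If $\lambda_i' = \ell \in \cC_i$, then the path from any
$w \in X_{\lambda'}(c)$ to~$w_0$ has at most $c_i - \ell(w_0)$
descending edges, and each lowers $\ell_i$ by at most
$\max_{v \in N} |\ell_i(v)|$.
\end{proof}

\begin{lemma}\label{l:free}
Suppose $\lambda_i = \pi_i$, and obtain $\lambda'$ from $\lambda$ by
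replacing $\pi_i$ with an integer point $\ell \in \cC_i$.  Then
$A_\lambda$ is a free $\kk[P_i]$-module.  Moreover, the substitution
$x_i^q \mapsto x_i^{\ell(q)}$ induces an isomorphism of
$T_{\lambda'}$-algebras
$$
  A_\lambda \otimes_{\kk[P_i]} \kk[x_i] \cong A_{\lambda'}.
$$
\end{lemma}

\begin{proof}
Let a hat denote omission of the $i$th coordinate.  The map
$\hat\lambda$ is injective.  Indeed, if $\hat\lambda(w) = 0$ and, say,
$\ell(w) \le 0$, then all positive multiples of~$w$ lie in the finite
set $X_{\lambda'}(0)$.

Choose a representative $\hat c$ of each class in
$\hat\Gamma^\lambda/\hat\lambda(\Lambda)$.  By injectivity, each class
in $\Gamma^\lambda/\lambda(\Lambda)$ has a unique representative
$(c_i, \hat c)$ with $c_i \in \Gamma_i$.  Let $Y$ and $w_0$ be attached
to $\hat c$ as in Lemma~\ref{l:descent}(b).  Then
$X_\lambda(c_i, \hat c)$ is nonempty if and only if
$Y \ne \varnothing$ and $c_i \in \pi_i(w_0) + P_i$.  So $A_\lambda$ is
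free over $\kk[P_i]$ on the monomials of degree $(\pi_i(w_0), \hat c)$,
one for each $\hat c$ with $Y \ne \varnothing$.

The same $w_0$ minimizes $\ell$ on~$Y$.  Hence $A_{\lambda'}$ is free
over $\kk[x_i]$ on the monomials of degree $(\ell(w_0), \hat c)$.  The
substitution carries the first basis to the second.
\end{proof}

\begin{thm}\label{t:main}
Let $N$ be a minimal Markov basis for a positive
$B : \Lambda \to \ZZ^e$, with sign cone~$\cC$.  There is a finite
sequence $\cU$ of matrices over~$T$ whose specializations $\cU(B')$
under~\eqref{eq:specialize} have the following properties.
\begin{enumerate}[(a)]
\item
Every integer point $B' \in \cC$ is positive, and $\cU(B')$ is a graded
minimal free resolution of $R/I_{B'}$.  Its first matrix lists the
binomials of~$B'$ indexed by~$N$.
\item
If $B'$ is a positive integer point in the closure of~$\cC$, then
$\cU(B')$ is a free resolution of $R/I_{B'}$.  In particular,
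$\beta_d(R/I_{B'}) \le \beta_d(R/I_B)$ for all~$d$.
\end{enumerate}
\end{thm}

\begin{proof}
The noetherian ring $T$ and its quotient $A_\pi$ are graded by
$\Gamma^\pi/\pi(\Lambda)$.  This refines the positive grading
$\deg x^q = \sum a_i \ell_i(q_i)$.  Let $\cU$ be a minimal free
resolution of $A_\pi$ over~$T$, homogeneous for the finer grading.

Fix an integer point $B' \in \cC$.  It is positive because $X_{B'}(0)$
is finite.  Pass from $\pi$ to $B'$ one entry at a time, and consider a
step $\lambda \to \lambda'$ as in Lemma~\ref{l:free}.  A free
resolution of $A_\lambda$ over $T_\lambda$ is also a free resolution
over $\kk[P_i]$ of a free $\kk[P_i]$-module.  It therefore remains
exact after tensoring over $\kk[P_i]$ with~$\kk[x_i]$, and it becomes a
free resolution of $A_{\lambda'}$ over~$T_{\lambda'}$.  After $e$
steps, $\cU(B')$ resolves $R/I_{B'}$.  It is minimal because
\eqref{eq:specialize} sends nonconstant monomials to nonconstant
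monomials.  By the Hilbert syzygy theorem, $\cU$ is finite.

For $v \in N$, let $v^+ \in P^\pi$ have $i$th coordinate $\pi_i(v)$ if
$\ell_i(v) > 0$ and $0$ otherwise.  Put
$\tilde f_v = x^{v^+} - x^{v^+ - \pi(v)} \in T$.  If $w$ and $w + v$
lie in $X_\pi(c)$, then $c \ge \pi(w) + v^+$, so
$x^{c - \pi(w)} - x^{c - \pi(w+v)}$ is a multiple of~$\tilde f_v$.
Since fibers are connected, the $\tilde f_v$ generate
$\ker(T \to A_\pi)$.  None is redundant, because none is redundant
after specializing to~$B$.  So they may be taken as the first matrix
of~$\cU$, which completes~(a).

For~(b), lift the degree of each basis element $\sigma$ of~$\cU$ to
some $\gamma_\sigma \in \Gamma^\pi$, using $0$ in homological
degree~$0$.  For positive $B'$ in the closure of~$\cC$ and
$c \in \ZZ^e$, the graded component of $\cU(B')$ in the class of~$c$
has a $\kk$-basis indexed by
$$
  \Sigma(B', c) = \{(\sigma, w) : w \in \Lambda, \
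  B'(\gamma_\sigma + \pi(w)) \le c\},
$$
where $B'$ is applied coordinatewise.  The coefficient of
$(\tau, w')$ in the boundary of $(\sigma, w)$ is the coefficient of
$x^q \tau$ in the boundary of $\sigma$ in~$\cU$, for
$q = \gamma_\sigma - \gamma_\tau + \pi(w - w')$.  This component
therefore depends only on the set $\Sigma(B', c)$.

For integers $t > 0$, the point $B_t = 2tB' + B$ lies in~$\cC$.  Put
$c_t = 2tc + t\mathbf 1$.  Then $\Sigma(B_t, c_t)$ is defined by
\begin{equation}\label{eq:perturb}
  \big(B' + \tfrac1{2t} B\big)(\gamma_\sigma + \pi(w))
  \le c + \tfrac12 \mathbf 1.
\end{equation}
Positivity of~$B'$ gives $\epsilon > 0$ with
$\max_i \ell_i'(w) \ge \epsilon \|w\|$ for all~$w$.  So for large~$t$,
the solutions of~\eqref{eq:perturb} lie in a finite set independent
of~$t$.  Since $B'$ takes integer values, it follows that
$\Sigma(B_t, c_t) = \Sigma(B', c)$ for large~$t$.  By~(a), the
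component has no higher homology.  Its zeroth homology has
dimension~$1$ if $X_{B'}(c) \ne \varnothing$ and $0$ otherwise, as does
the corresponding component of~$R/I_{B'}$.  The first matrix has
entries in~$I_{B'}$, so $\cU(B')$ resolves~$R/I_{B'}$.
\end{proof}

Apart from the choice of its first matrix, $\cU$ can be any minimal
resolution of~$A_\pi$ homogeneous for the finer grading.  One such
resolution is again given by minors.

\begin{prop}\label{p:bar}
Let $D$ bound the degrees of the minimal syzygies of $R/I_B$; for a
numerical semigroup, the Frobenius number plus $\sum a_i$ will do.  In
the normalized bar resolution
$T \otimes_\kk T_+^{\otimes \bullet} \otimes_\kk A_\pi$, take the
subcomplex generated by the tensors of monomials of degree at most~$D$.
Applied to this subcomplex, formula~\eqref{eq:minors} gives a minimal
free resolution of $A_\pi$ over~$T$.
\end{prop}

\begin{proof}
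The subcomplex has finite total rank.  Specializing to~$B$ preserves
degrees, so $\Tor^T(A_\pi, \kk)$ vanishes in degrees above~$D$.  The
quotient of the bar resolution by the subcomplex thus becomes exact
after tensoring with~$\kk$, and so it is exact by the graded Nakayama
lemma.  Hence the subcomplex resolves~$A_\pi$, and Lemma~\ref{l:minors}
applies.
\end{proof}

For the converse, consider a sequence of matrices whose entries are
$\kk$-linear combinations of monomials with formal exponents, and whose
first matrix consists of differences of two monomials.  Two resolutions
have the \emph{same shape} if both arise from one such sequence by
assigning positive integers to the formal exponents.  No linearity is
required of the assignments.

\begin{thm}\label{t:converse}
Let $\kk$ have characteristic~$0$, and let $B : \Lambda \to \ZZ^e$ and
$B' : \Lambda' \to \ZZ^e$ be positive.  Then $R/I_B$ and $R/I_{B'}$
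have minimal free resolutions of the same shape if and only if, under
some isomorphism $\Lambda \cong \Lambda'$, the map $B'$ lies in the
sign cone of some minimal Markov basis for~$B$.
\end{thm}

\begin{proof}
Theorem~\ref{t:main} gives one direction, in every characteristic.
Conversely, suppose the shapes agree.  The two terms of a minimal
binomial generator of a lattice ideal are coprime.  So the first
matrices come from minimal Markov bases $v_1, \ldots, v_\rho$ and
$v_1', \ldots, v_\rho'$ such that $Bv_j$ and $B'v_j'$ have the same
signs.  The second matrices become one and the same matrix~$M$ when
every variable is set to~$1$.

We claim that the columns of~$M$ span the kernel of the map
$\kk^\rho \to \kk^e$ with columns~$Bv_j$.  Differentiating a syzygy
$\sum h_j f_{v_j} = 0$ at the point $\mathbf 1$ gives
$\sum h_j(\mathbf 1) Bv_j = 0$, so they lie in the kernel.  Locally
at~$\mathbf 1$, the ideal $I_B$ is generated by the binomials of a
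basis of~$\Lambda$, so the cokernel of~$M$ has dimension at most
$\rank\Lambda$.  In characteristic~$0$ the kernel has codimension
$\rank\Lambda$, and the claim follows.

The same holds for~$B'$.  Hence the $v_j$ and the $v_j'$ satisfy the
same integer linear relations.  As they generate $\Lambda$
and~$\Lambda'$, the rule $v_j \mapsto v_j'$ defines the required
isomorphism.
\end{proof}

The following corollary extends results of~\cite{infinite} from Kunz
faces to sign cones.

\begin{cor}\label{c:poincare}
If the defining ideals of numerical semigroups $S$ and $S'$ come from
the same sign cone, then $\kk$ has the same Poincar\'e series over
$\kk[S]$ and over $\kk[S']$.  One of these rings is Golod if and only
if the other is.
\end{cor}

\begin{proof}
Pass from $S$ to $S'$ by changing one $\ell_i$ at a time.  No
intermediate generator has a linear term~$x_i$, since such a term would
also occur for whichever of $S$ and $S'$ supplies~$\ell_i$.  By
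Lemma~\ref{l:free}, the two rings at step~$i$ have isomorphic quotients
by the nonzerodivisor~$x_i$.  Passing to this quotient divides the
Poincar\'e series by $1 + t$ \cite[Proposition~3.3.5]{avramov}.  The
Golod property depends only on that series, the Betti numbers, and~$e$.
\end{proof}

Now fix $0 < r_1 < \cdots < r_k$ and let
$M_n = \langle n, n + r_1, \ldots, n + r_k \rangle$, with variables
$x_0, \ldots, x_k$.  Vu~\cite{vu} proved that the Betti numbers
of~$M_n$ are periodic in~$n$ beyond a threshold involving the
regularity of an auxiliary ideal; one step of his argument is sharpened
in~\cite{projective}.  Minimal presentations are periodic for
$n > r_k^2$ by~\cite{shifted}.

\begin{cor}\label{c:shift}
Suppose $n > r_k^2$ and $\gcd(n, r_1, \ldots, r_k) = 1$.  The
semigroups $M_{n + jr_k}$ for $j \ge 0$ have a common minimal free
resolution in which the exponents of $x_0$ and $x_k$ are affine
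functions of~$j$ and all other exponents are constant.
\end{cor}

\begin{proof}
Write $|v| = \sum v_i$.  The map $v \mapsto v + j|v|(e_0 - e_k)$ is an
isomorphism from the lattice of~$M_n$ to that of~$M_{n + jr_k}$.  By
\cite[Theorem~3.4]{shifted}, a minimal relation $v$ of~$M_n$ with
$|v| > 0$ has $v_0 > 0 > v_k$.  So the map preserves the signs of a
minimal Markov basis, and Theorem~\ref{t:main} applies.
\end{proof}

\section{Numerical semigroups with few relations}\label{sec:few}

There are finitely many sign matrices of each size.  If the signs alone
determined the resolution, then the number of relations would bound all
Betti numbers.  Such a bound is one of the implications in the uniform
boundedness problem of Moscariello and Sammartano~\cite{openproblems};
see~\cite{chomicz} for embedding dimension~$4$.  This section shows
that no such bound exists.  The opposite implication, from the type to
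the number of relations, includes Bresinsky's problem, to which a
negative answer has been announced (see the references
of~\cite{chomicz}).

\begin{thm}\label{t:few}
For $r \ge 3$, let $\bb = (1, 2r, 4r^2)$ and
$a = (r-1)(1 + 2r + 4r^2)$, and set
$$
  S_r = \langle\, a + \epsilon \cdot \bb : \epsilon \in \{0,1\}^3
  \,\rangle.
$$
Then $S_r$ has embedding dimension~$8$ and type $\beta_7 \ge r - 1$,
while its number $\beta_1$ of minimal relations is bounded
independently of~$r$.
\end{thm}

\begin{proof}
The eight generators are distinct, lie in $[a, 2a)$, and include $a$
and $a + 1$, so they minimally generate a numerical semigroup.  The
vectors $(1; \epsilon)$ generate the monoid
$$
  Q = \{(n; u) \in \ZZ \times \ZZ^3 : 0 \le u_1, u_2, u_3 \le n\},
$$
and $S_r$ is the image of~$Q$ under $\psi(n; u) = na + u \cdot \bb$.
Call $n$ the \emph{height} of $(n; u)$ and the $u_i$ its
\emph{coordinates}.

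\emph{The type.}  Let $W_n = \{u \cdot \bb : (n; u) \in Q\}$.  For
$n \ge 2r - 1$ this set contains $0, 1, \ldots, a$, so $S_r$ contains
every integer from $(2r-1)a$ on.  Every gap that is at least $(2r-2)a$
is therefore a pseudo-Frobenius number.  For $0 \le j \le r - 2$, let
$\xi = (2r-1, r-1, j) \cdot \bb < a$ and $s = (2r-2)a + \xi$.  Both
$\xi$ and $\xi + a = (r-2, 2r-1, j+r-1) \cdot \bb$ have a digit
$2r - 1$ in base~$2r$.  Hence $s - na \notin W_n$ for $n = 2r - 2$ and
$n = 2r - 3$.  For smaller~$n$ we have $s - na \ge 2a > \max W_n$, and
for larger~$n$ we have $s - na < 0$.  These $r - 1$ values of~$s$ are
thus gaps.

\emph{The relations.}  The factorization graph of $s \in S_r$ joins two
factorizations when they share a generator.  The number of minimal
relations of degree~$s$ is one less than the number of components of
this graph~\cite{numerical}, so it is at most~$7$.  It suffices to
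bound the number of~$s$ whose graph is disconnected.  We may assume
that $r$ is large.  All implied constants below are absolute.

Discard the boundedly many $s$ with a preimage in~$Q$ of height at
most~$2$.  The Segre ring $\kk[Q]$ is defined by quadrics, so the
factorizations of a point of~$Q$ of height at least~$3$ all lie in one
component.  Say that $q, q' \in Q \cap \psi^{-1}(s)$ are \emph{linked}
if some $(1; \epsilon)$ can be subtracted from both within~$Q$.  Linked
points give the same component.  Two points fail to be linked exactly
when, for some~$i$, one has $i$th coordinate~$0$ and the other has
$i$th coordinate equal to its height.

So suppose that $q = (n; u)$ and $q' = (n'; u')$ lie over~$s$, with
$u_i = 0$ and $u_i' = n'$.  We show that, except for boundedly
many~$q$, some third point is linked to both.  Set
$$
  w_1 = (0; 2r, -1, 0), \quad
  w_2 = (0; 0, 2r, -1), \quad
  w_3 = (-2; -2, -1, 2r-1).
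$$
The kernel of $\psi$ on $\ZZ^4$ has basis $w_1$, $w_2$, and
$\frac12(w_1 + w_2 + w_3) = (-1; r-1, r-1, r-1)$.  Therefore
$$
  q' - q = \tfrac12 (k_1 w_1 + k_2 w_2 + k_3 w_3)
  \qquad \text{with } k_1 \equiv k_2 \equiv k_3 \bmod 2.
$$
Let $K = \max |k_j|$.  Then $|n' - n| \le K$ and
$|u_j' - u_j - rk_j| \le K$ for all~$j$.  Since $n' = u_i' - u_i$ and
$|u_j' - u_j| \le \max(n, n')$, both $n$ and $n'$ equal $rK + O(K)$.

Suppose $K \ge 3$.  Choose even integers $k_j''$ with
$|u_j + rk_j'' - n/2| \le r$, so that $k_j'' = O(K)$.  The point
$q + \frac12 \sum k_j'' w_j$ has height $n + O(K)$ and coordinates
within $r + O(K)$ of~$n/2$.  As $n/2 - r \ge rK/6 - O(K)$, its
coordinates lie strictly between $0$ and its height.  It is therefore
linked to $q$ and~$q'$.

Suppose $K \le 2$.  Fix a large absolute constant~$C$, and call $u_j$
\emph{pinned} if it is within $C$ of $0$, $r$, or~$2r$.  If
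$k_j \ne 0$, then $|k_j| = K$ by parity.  In that case $u_j$ and $u_j'$
differ by $rK + O(1)$ and both lie in $[0, rK + O(1)]$, so $u_j$ is
pinned.  Only boundedly many $q$ have height $rK + O(1)$ and all
coordinates pinned, and we discard them.  Thus some $u_l$ is not
pinned, which forces $k_l = 0$ and $K = k_i = 2$.  Let $j$ be the third
index.  Put $\theta = 1$ if $u_l < r$ and $\theta = -1$ otherwise, and
consider the points
$$
  p_\pm = q + \tfrac12 (w_i \pm w_j + \theta w_l) \in \psi^{-1}(s).
$$
Their heights are $2r + O(1)$.  By the choice of~$C$, their $i$th and
$l$th coordinates lie strictly between $0$ and their heights.  If
$k_j = \pm 2$, then the $j$th coordinate of $p_\pm$ is $r + O(1)$, so
$p_\pm$ is linked to $q$ and~$q'$.

The remaining case is $q' - q = w_i$.  Each $w_h$ has height
$\eta_h \in \{0, -2\}$ and $h$th coordinate $2r + \eta_h/2$.  The
equation $u_i' = n'$ thus gives $n = 2r - \eta_i/2$, and the height
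of~$p_+$ is
$$
  2r + \eta_j/2 + \theta \eta_l/2 \ \ge\ 2r + \eta_j/2 - 1.
$$
The $j$th coordinate of $p_-$ is $u_j - r + O(1)$, which is less than
its height.  So if $p_- \notin Q$, this coordinate is at most~$-1$.
Then the $j$th coordinate of $p_+ = p_- + w_j$ is at most
$2r + \eta_j/2 - 1$, and it equals $u_j + r + O(1) > 0$, so
$p_+ \in Q$.  Hence one of $p_\pm$ lies in~$Q$.  Each of its
coordinates differs from the corresponding coordinates of $q$ and $q'$
by $r + O(1)$, while all three heights are $2r + O(1)$.  It is
therefore linked to both.
\end{proof}

\begin{cor}\label{c:signsalone}
There are infinitely many $8$-generated numerical semigroups that have
minimal presentations with the same matrix of signs but have pairwise
distinct types.  No two of them lie in a common sign cone.
\end{cor}

\begin{proof}
Minimal presentations of the~$S_r$ have only finitely many sign
matrices, and the types tend to infinity.  The last claim follows from
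Theorem~\ref{t:main}.
\end{proof}

\section{Open questions}\label{sec:open}

The proof of Theorem~\ref{t:converse} recovers the dependencies among
the relations by setting all variables to~$1$.  In characteristic~$p$
this retains information only modulo~$p$, so our converse is limited to
characteristic~$0$.

\begin{prob}
Decide whether Theorem~\ref{t:converse} holds over every field.
\end{prob}

The complex~\eqref{eq:koszul} is much smaller than the one in
Proposition~\ref{p:bar}, but it singles out one variable.  The minors
of either may involve cancellation.

\begin{prob}
Find a resolution of $A_\pi$ over~$T$ that treats the variables
symmetrically and is comparable in size to~\eqref{eq:koszul}.
\end{prob}

The semigroups $S_r$ have eight generators because their construction
uses the cone over a cube.  We do not know whether eight are needed.

\begin{prob}
Determine the least embedding dimension in which the type of a
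numerical semigroup is not bounded in terms of its number of minimal
relations.
\end{prob}

\end{document}
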